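\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand*\RR{\mathbb{R}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\cE{\mathcal{E}}
\newcommand*\cJ{\mathcal{J}}
\newcommand*\cN{\mathcal{N}}
\newcommand*\cU{\mathcal{U}}
\newcommand*\eps{\varepsilon}
\newcommand*\dd{\,\mathrm{d}}
\newcommand*\sD{\sqrt{\Delta}}
\newcommand*\sL{\sqrt{L}}
\newcommand*\ind{\mathbf{1}}
\newcommand*\jb[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A two-sided multiplier theorem]{A two-sided multiplier theorem for solvable extensions of stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a sub-Laplacian on a stratified group $N$ of topological dimension $d$, and let $\Delta=-\partial_u^2+e^{2u}L$ on $N\rtimes\RR$. For M\'etivier and related groups $N$, Martini and Plewa proved that $F(\sD)$ is of weak type $(1,1)$ under a H\"ormander condition of order greater than $3/2$ at the origin and $(d+1)/2$ at infinity. We replace this hypothesis by a weaker explicit one which, up to an arbitrarily small loss of derivatives, is also necessary for each individual multiplier. It asks for half a derivative in $L^2$ at every scale, and for integrability of the localised Fourier transforms of $F$ against a weight of order $d/2$ truncated at unit time. Necessity holds on every stratified group. For $d\ge2$, sufficiency holds exactly when the wave propagator on $N$ satisfies the Euclidean $L^1$ bound up to the endpoint, as it does on M\'etivier groups.
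\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a stratified Lie group, of topological dimension $d$ and homogeneous dimension $Q$, and let $L=-\sum_jX_j^2$ be the sub-Laplacian associated with a basis of its first layer. Let $G=N\rtimes\RR$, where $u\in\RR$ acts as the automorphic dilation of ratio $e^u$. Lebesgue spaces on $G$ refer to the right Haar measure $\mathrm{d}z\dd u$. The group $G$ has exponential growth, and it carries the essentially self-adjoint left-invariant sub-Laplacian
\[
\Delta=-\partial_u^2+e^{2u}L .
\]
We ask for which bounded Borel functions $F$ the operator $F(\sD)$ is of weak type $(1,1)$, or bounded on $L^p(G)$ for all $p\in(1,\infty)$.

Multipliers are always extended evenly to $\RR$. Fix an even $\psi\in C_c^\infty(\RR)$, supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{j\in\ZZ}\psi(2^{-j}\xi)=1$ for $\xi\ne0$, and set
\[
F_R=F(R\,\cdot)\,\psi,\qquad R>0 .
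\]
Let $L^2_s$ be the Sobolev space of order $s$ on $\RR$. The known results, due to Hebisch and Steger \cite{HeSt} for abelian $N$, to Martini, Ottazzi and Vallarino \cite{MOV} in general, and to Martini and Plewa \cite{MP} for the last assertion, read as follows.

\begin{thm}[\cite{HeSt,MOV,MP}]\label{thm:old}
Let $s_0>3/2$ and $s_\infty>\max\{3,Q+1\}/2$. If
\begin{equation}\label{eq:mh}
\sup_{R\le1}\|F_R\|_{L^2_{s_0}}+\sup_{R\ge1}\|F_R\|_{L^2_{s_\infty}}<\infty,
\end{equation}
then $F(\sD)$ is of weak type $(1,1)$, and is bounded on $L^p(G)$ for $1<p<\infty$, from $H^1(G)$ to $L^1(G)$ and from $L^\infty(G)$ to $BMO(G)$. If $N$ has step $2$ and is a direct product of M\'etivier and abelian groups, then $s_\infty>(d+1)/2$ is enough.
\end{thm}

The order $(d+1)/2$ cannot be lowered \cite{MMNG}. However, this only says that bad multipliers of every smaller order exist; it says nothing about a prescribed $F$. We look for a condition which is sufficient and, for every single $F$, essentially necessary. For $\eps\in\RR$, with $\jb\tau=1+|\tau|$, define
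\begin{equation}\label{eq:norm}
\cN_\eps(F)=\sup_{R>0}\|F_R\|_{L^2_{1/2+\eps}}
+\sup_{R>0}\int_\RR|\widehat{F_R}(\tau)|\min\{\jb\tau,\jb R\}^{d/2}\jb\tau^{\eps}\dd\tau .
\end{equation}
The relevant property of $N$ is the wave estimate
\begin{equation}\tag{W}\label{eq:W}
\|\psi(\sL)e^{ix\sL}\|_{1\to1}\lesssim_\eps\jb x^{(d-1)/2+\eps},\qquad x\in\RR,\ \eps>0 .
\end{equation}
It is classical for abelian groups. It was proved by M\"uller and Seeger \cite{MuSe} for groups of Heisenberg type, and by Martini and M\"uller \cite{MMw} for every sub-Laplacian on a M\'etivier group. It passes to direct products when $L$ is a sum of sub-Laplacians on the factors (Lemma \ref{lm:prod}); see also \cite{Prod} for wave estimates on such products. Our main result is the following.

\begin{thm}\label{thm:main}
Assume that $N$ is a M\'etivier group or, more generally, that $d\ge2$ and \eqref{eq:W} holds. Let $\eps>0$. Then, for all $p>1$ close enough to $1$ and all bounded Borel functions $F$,
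\begin{equation}\label{eq:main}
\cN_{-\eps}(F)\lesssim\|F(\sD)\|_{p\to p}\lesssim\|F(\sD)\|_{L^1\to L^{1,\infty}}+\|F\|_\infty\lesssim\cN_\eps(F).
\end{equation}
Conversely, if $d\ge2$ and the last inequality holds for all $\eps>0$, then \eqref{eq:W} holds.
\end{thm}

The middle inequality is Marcinkiewicz interpolation, and is valid for all $p\in(1,\infty)$. By the Cauchy--Schwarz inequality, $\cN_\eps(F)$ is finite for some $\eps>0$ as soon as \eqref{eq:mh} holds with $s_0>1/2$ and $s_\infty>(d+1)/2$. The condition $\cN_\eps(F)<\infty$ is weaker still. Only $d/2$ derivatives are counted in the second term of \eqref{eq:norm}, and the weight stops growing at $|\tau|=R$, which is time $1$ for the wave equation on $G$. Thus on no bounded part of the spectrum is more than $1/2+2\eps$ of a derivative in $L^2$ required. In the other direction, a multiplier that is bounded on all $L^p(G)$, $1<p<\infty$, must satisfy H\"ormander's condition of every order $s<1/2$.

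The two terms of \eqref{eq:norm} describe separate obstructions, whose effects add. For example, under the assumptions of Theorem \ref{thm:main}, if $R,t\ge1$ and $Rt\to\infty$, then
\[
\|\psi(\sD/R)\,e^{it\sD}\|_{L^1\to L^{1,\infty}}=\bigl(R^{d/2}+(Rt)^{1/2}\bigr)(Rt)^{o(1)} .
\]
For abelian $N$, the $L^1$ estimates of M\"uller and Thiele \cite{MuTh} and the weak type estimates of Wang and Yan \cite{WY} give the bound $R^{d/2}t$, and the $L^1$ norm does grow linearly in $t$ \cite{AKRZ}. So Theorem \ref{thm:main} cannot be deduced from $L^1$ bounds for dyadic pieces of the kernel, as Theorem \ref{thm:old} is. A gain over the order $3/2$ was found by Y.~Yang \cite{YY} for imaginary powers on the two-dimensional $ax+b$ group. In Euclidean space, characterisations of radial $L^p$ multipliers through the Fourier transforms $\widehat{F_R}$, in certain ranges of $p$, go back to Garrig\'os and Seeger \cite{GaSe} and to Heo, Nazarov and Seeger \cite{HNS}.

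Each half of \eqref{eq:main} is a case of a result for arbitrary $N$. For $q\in[1,2]$ and $\sigma\ge1$, we say that $(\mathrm W_{q,\sigma})$ holds if
\[
\Bigl\|\psi(\sL)\int_{-1}^1h(x)e^{iXx\sL}\dd x\Bigr\|_{1\to1}\lesssim_\eps X^{\sigma-1/2+\eps}\|h\|_q,\qquad X\ge1,\ \eps>0,
\]
and we set
\[
\|F\|_{q,a,b}=\sup_{R>0}\bigl\|\min\{\jb\cdot,\jb R\}^a\jb\cdot^{b+1/q'}\widehat{F_R}\bigr\|_{L^q(\RR)} .
\]
Then $\cN_\eps(F)\simeq\|F\|_{2,0,\eps}+\|F\|_{1,d/2,\eps}$, and \eqref{eq:W} implies $(\mathrm W_{1,d/2})$ when $d\ge2$.

\begin{thm}\label{thm:suff}
Assume $(\mathrm W_{q,\sigma})$, and let $\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item We have $\|F(\sD)\|_{L^1\to L^{1,\infty}}+\|F\|_\infty\lesssim\|F\|_{2,0,\eps}+\|F\|_{q,\sigma,\eps}$.
\item If $\|F\|_{q,\sigma-1,1+\eps}<\infty$, then all the conclusions of Theorem \ref{thm:old} hold.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:nec}
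Let $N$ be any stratified group, and let $\eps>0$. Then, for all $p>1$ close enough to $1$, we have $\cN_{-\eps}(F)\lesssim\|F(\sD)\|_{p\to p}$.
\end{thm}

Condition $(\mathrm W_{2,\sigma})$ follows from the bounds $\|(\psi H)(\sL)\|_{1\to1}\lesssim\|H\|_{L^2_s}$, $s>\sigma$. So it always holds with $\sigma=\max\{1,Q/2\}$ \cite{Ch,MaMe}. It holds with $\sigma=d/2$ for every sub-Laplacian on the products in Theorem \ref{thm:old} \cite{He93,Ma12}, and on further groups \cite{MM14}. Hence the case $q=2$ of Theorem \ref{thm:suff} contains all of Theorem \ref{thm:old}, with no use of \eqref{eq:W}. On the other hand, Z.~Yang \cite{YZ} has constructed $2$-step groups on which $(\mathrm W_{2,d/2})$ fails. There \eqref{eq:W} fails too, and with it the last inequality in \eqref{eq:main}.

\subsection*{Proof strategy}
As in \cite{MOV,MP}, we view the kernel of $F(\sD)$ at height $u$ as the kernel of a function $\Phi_uF$ of $\sL$. As in \cite{Ma23,MP2}, we describe this function through the Schr\"odinger operators $-\partial_u^2+\xi^2e^{2u}$. Their wave kernel is a Bessel function, and this lets us apply \eqref{eq:W} to $\Phi_uF$.

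A wave of duration $t\ge1$ on $G$ involves about $t$ dyadic scales of $L$, which explains the linear growth of its $L^1$ norm. We avoid summing over these scales by a second Calder\'on--Zygmund decomposition, performed on $N$ for $L^1(\RR)$-valued functions. The bad part only sees one scale at a time, and produces the second term of \eqref{eq:norm}. The good part is controlled by a restriction estimate for the Kontorovich--Lebedev transform, and produces the first. Cancellation between scales on $N$ was used earlier, for a Riesz transform, by Gaudry and Sj\"ogren \cite{GaSj}.

For the converse, we recover $\widehat F$ from $\Phi_uF$ by Fourier inversion in the plane. The Sobolev condition then follows from a mixed-norm inequality. The weighted $L^1$ condition follows from a comparison between imaginary powers on $N$ and on $\RR^2$.

\subsection*{Structure of the paper}
Section \ref{s:groups} collects what is needed about $N$ and $G$. Section \ref{s:kernels} contains the estimates for $\Phi_uF$. Theorem \ref{thm:suff} is proved in Section \ref{s:suff}. Section \ref{s:nec} proves Theorem \ref{thm:nec} and completes the proof of Theorem \ref{thm:main}.

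\subsection*{Some remarks and open questions}
We do not close the gap between $-\eps$ and $\eps$ in \eqref{eq:main}, and we prove no converse to Theorem \ref{thm:suff}(ii). When \eqref{eq:W} fails, Theorems \ref{thm:suff} and \ref{thm:nec} still match for multipliers with bounded support, but not at infinity. Finally, one may ask for a two-sided theorem for each fixed $p$. For abelian $N$ this includes, by contraction, the corresponding problem for radial Fourier multipliers on $\RR^{d+1}$.

\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$, with $C$ depending only on $L$, on the exponents and on fixed cutoffs; $A\simeq B$ means $A\lesssim B\lesssim A$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$, and $q'$ is the exponent conjugate to $q$. Following \cite{MP}, $\cE_r$ is the set of even Schwartz functions $F$ with $\supp\widehat F\subseteq[-r,r]$. We put $\psi_0=1-\sum_{j\ge1}\psi(2^{-j}\cdot)$.

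\section{Stratified groups and their extensions}\label{s:groups}

\subsection{Bessel means of the sub-Laplacian}
Let $K_H$ be the convolution kernel of $H(\sL)$, and let $|z|$ be the Carnot--Carath\'eodory distance of $z\in N$ from the identity. We use the following standard facts.
\begin{itemize}
\item $K_{H(\cdot/\lambda)}$ is an $L^1$-normalised dilate of $K_H$, the operator $L$ is injective, and $\|K_H\|_2^2=c\int_0^\infty|H(\xi)|^2\xi^{Q-1}\dd\xi$ \cite{Ch}.
\item By Hulanicki's theorem \cite{Hu}, $H\mapsto K_H$ maps even Schwartz functions continuously into the Schwartz space of $N$.
\item By finite propagation speed, if $\supp\widehat H\subseteq[-r,r]$, then $H(\sL)$ enlarges supports by at most $r$. The same is true of $H(\sD)$ on $G$.
\end{itemize}

\begin{lm}\label{lm:prod}
Let $N=N_1\times\dots\times N_\ell$ and $L=L_1+\dots+L_\ell$. If each $L_j$ satisfies \eqref{eq:W} on $N_j$, then $L$ satisfies \eqref{eq:W}.
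\end{lm}
\begin{proof}
Let $k_x$ be the function on $\RR^\ell$ with Fourier transform $\psi(|\xi|)e^{ix|\xi|}$. By stationary phase, $\int|k_x(y)|\jb y^a\dd y\lesssim\jb x^{(\ell-1)/2+a}$ for $a\ge0$. Moreover
\[
\psi(\sL)e^{ix\sL}=\int_{\RR^\ell}k_x(y)\bigotimes_{j}\cos(y_j\sqrt{L_j})\,\psi_0(\sqrt{L_j}/2)\dd y .
\]
By \eqref{eq:W} and a dyadic decomposition, the $j$th factor has $L^1$ norm $O(\jb y^{(\dim N_j-1)/2+\eps})$.
\end{proof}

Until the end of Section \ref{s:suff} we assume $(\mathrm W_{q,\sigma})$. We fix $\nu\in(\sigma,\sigma+1)$ and an even integer $k\ge\nu$, and we set $\eps_0=(\nu-\sigma)/2$ and
\[
\|H\|_*=\int_N|K_H(z)|(1+|z|)^{\eps_0}\dd z,\qquad
\cJ h(\xi)=\int_0^1h(y)J_0(\xi\sqrt y)\dd y,
\]
where $J_0$ is the Bessel function. The norm $\|\cdot\|_*$ is submultiplicative.

\begin{lm}\label{lm:bessel}
Let $M\ge1$. Let $h\in C^\infty([0,1])$ vanish near $1$ and satisfy $\|h^{(j)}\|_q\le BM^j$ for $0\le j\le k$. Then, for all $X>0$,
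\begin{gather}
\|\psi\,\cJ h(X\cdot)\|_*\lesssim|\cJ h(0)|\ind_{\{X<1\}}+BM^{\nu-1}\min\{X/M,M/X\}^{\eps_0},\label{eq:b1}\\
\|\cJ h(\sL)\|_{1\to1}\lesssim BM^{\nu-1}.\label{eq:b2}
\end{gather}
\end{lm}
\begin{proof}
We first show that, for every $h\in L^q(0,1)$,
\begin{equation}\label{eq:b0}
\|\psi\,\cJ h(X\cdot)\|_*\lesssim X^{\nu-1}\|h\|_q,\qquad X\ge1 .
\end{equation}
Recall that $J_0(s)=\sum_\pm e^{\pm is}a_\pm(s)$ for $s\ge1/4$, where $a_\pm$ are symbols of order $-1/2$. For $s\in[1/4,2]$ we can write $a_\pm(Xs)=X^{-1/2}\int\alpha_{\pm,X}(\tau)s^{i\tau}\dd\tau$, with $\alpha_{\pm,X}$ rapidly decreasing uniformly in $X$. If $\supp h\subseteq[1/4,1]$, we use this with $s=x\xi$ and $x=\sqrt y$. The factor $\xi^{i\tau}$ costs a power of $\jb\tau$, by Hulanicki's theorem. Hence $(\mathrm W_{q,\sigma})$ gives
\[
\|K_{\psi\cJ h(X\cdot)}\|_1\lesssim X^{\sigma+\eps_0-1}\|h\|_q .
\]
For general $h$, rescaling shows that the part on $[4^{-i-1},4^{-i}]$ contributes $O((2^{-i}X)^{\sigma+\eps_0-1}\|h\|_q)$ when $2^i\le X$. The rest contributes $O(\|h\|_1)$, by Hulanicki's theorem. As $\sigma+\eps_0>1$, the last display holds for all $h$.

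Next, $K_{\psi\cJ h(X\cdot)}=\cJ h(X\sL)K_\psi$. Here $K_\psi$ is a Schwartz function, $|\cJ h|\le\|h\|_1$, and the Fourier transform of $\cJ h$ is supported in $[-1,1]$. So the $L^2$ norm of this kernel on $\{|z|\ge Z\}$ is $O(Z^{-A}\|h\|_1)$ for $Z\ge2X$ and every $A$. The weight therefore costs only $X^{\eps_0}$, and \eqref{eq:b0} follows.

Bessel's equation and integration by parts give $\xi^2\cJ h=-4\cJ((yh')')$. Applying this $k/2$ times, we improve \eqref{eq:b0} to $BX^{\nu-1}\min\{1,M/X\}^k$. For $X<1$, all derivatives of $\psi\,(\cJ h(X\cdot)-\cJ h(0))$ are $O(X^2B)$. Since $\eps_0<\min\{1,\nu-1\}$, this proves \eqref{eq:b1}. Summing over $X=2^j$, $j\ge1$, and applying Hulanicki's theorem to $\psi_0\cJ h$, we get \eqref{eq:b2}.
\end{proof}

\subsection{Calder\'on--Zygmund theory on the extension}\label{ss:cz}
We recall two results on $G$, equipped with its Carnot--Carath\'eodory distance.

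The first is the decomposition of \cite{HeSt} and \cite[Section 3]{MOV}. There is a family of admissible sets $E\subseteq G$, each with a size $r>0$, such that $E$ lies in a ball of radius $Cr$ and the open $r$-neighbourhood $E^*$ of $E$ satisfies $|E^*|\lesssim|E|$. Given $f\in L^1\cap L^2(G)$ and $\alpha>0$, one can write $f=g+\sum_ib_i$, where the $b_i$ have integral zero and are supported in disjoint admissible sets $E_i$, and
\[
|g|\lesssim\alpha,\qquad\sum_i\|b_i\|_1\lesssim\|f\|_1,\qquad\sum_i|E_i|\lesssim\alpha^{-1}\|f\|_1 .
\]
An atom of $H^1(G)$ is a function of integral zero, supported in an admissible set $E$, with $L^2$ norm at most $|E|^{-1/2}$. The dual of $H^1(G)$ is $BMO(G)$.

The second is \cite[Propositions 5.3 and 5.5]{MOV}. If $s$ is large, $\supp H\subseteq[-4,4]$, and $b$ has integral zero and is supported in a ball of radius $r$, then $\|H(\Delta/R^2)b\|_1\lesssim\|H\|_{L^2_s}\min\{1,Rr\}\|b\|_1$ for all $R>0$.

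Fix an odd integer $n_0\ge2Q+10$ and a function $\omega(\rho)=\rho^{n_0+1}\omega_0(\rho)$, where $\omega_0\in\cE_1$ is real and positive on $[-2,2]$. Then $\omega\in\cE_1$ and $\sum_{l\in\ZZ}\omega(2^{-l}\cdot)^2\lesssim1$. Decomposing $\omega$ dyadically, we get, for $b$ as above,
\begin{equation}\label{eq:canc}
\|\omega(\sD/R)b\|_1\lesssim\min\{1,Rr\}\|b\|_1 .
\end{equation}

\section{The Schr\"odinger operator with exponential potential}\label{s:kernels}

\subsection{Eigenfunction expansion and wave kernel}
For $\xi>0$ let $A_\xi=-\partial_u^2+\xi^2e^{2u}$ on $L^2(\RR)$. Let $\phi_\rho(x)=\pi^{-1}(2\rho\sinh\pi\rho)^{1/2}\,\mathrm K_{i\rho}(x)$, where $\mathrm K_{i\rho}$ is the Macdonald function. The Kontorovich--Lebedev transform $h\mapsto\int h(v)\phi_\rho(e^v\xi)\dd v$ is unitary from $L^2(\RR)$ onto $L^2((0,\infty),\mathrm{d}\rho)$, and turns $A_\xi$ into multiplication by $\rho^2$ \cite[\S4.15]{Ti}. By the spectral theorem for $L$, the formula
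\[
\cU f(\rho)=\int_\RR\phi_\rho(e^v\sL)f(\cdot,v)\dd v
\]
defines a unitary map of $L^2(G)$ onto $L^2((0,\infty);L^2(N))$ that turns $\Delta$ into multiplication by $\rho^2$. In particular, null sets can be ignored in multipliers, and $\|F(\sD)\|_{2\to2}=\|F\|_\infty$. The power series of $\mathrm K_{i\rho}$ and the identity $|\Gamma(i\rho)|^2=\pi/(\rho\sinh\pi\rho)$ give
\begin{equation}\label{eq:series}
\phi_\rho(x)=\sqrt{2/\pi}\,\mathrm{Re}\bigl(c_\rho x^{i\rho}m_\rho(x)\bigr),\qquad|c_\rho|=1,\qquad m_\rho(x)=\sum_{j\ge0}\frac{(x/2)^{2j}}{j!\,(1+i\rho)_j}.
\end{equation}
For $F$ bounded and rapidly decreasing, set
\[
\Phi_uF(\xi)=\int_0^\infty F(\rho)\phi_\rho(e^u\xi)\phi_\rho(\xi)\dd\rho .
\]
Then $F(\sqrt{A_\xi})$ has the continuous integral kernel $\Phi_{u-v}F(e^v\xi)$. The next lemma rests on the known wave kernel of $A_\xi$ (see \cite{ABM}).

\begin{lm}\label{lm:wave}
Let $x(t,u)=(2e^u(\cosh t-\cosh u))^{1/2}$. For every even Schwartz function $F$,
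\begin{gather}
\Phi_uF(\xi)=-\frac1{2\pi}\int_{|u|}^\infty(\widehat F)'(t)\,J_0(\xi\,x(t,u))\dd t,\label{eq:wave}\\
F(\sD)f(\cdot,u)=\int_\RR\Phi_{u-v}F(e^v\sL)f(\cdot,v)\dd v .\label{eq:slice}
\end{gather}
\end{lm}
\begin{proof}
Let $y=2e^{u+v}\cosh t-e^{2u}-e^{2v}$ and $V=J_0(\xi\sqrt y)$. We have $y_t^2-y_u^2=4e^{2u}y$ and $y_{tt}-y_{uu}=4e^{2u}$, so Bessel's equation gives $(\partial_t^2+A_\xi)V=0$. Also, $V=1$ on the characteristics $t=|u-v|$. Hence, for $h\in C_c^\infty(\RR)$, the function $\frac12\int_{u-t}^{u+t}Vh(v)\dd v$ solves the wave equation with data $(0,h)$, and equals $A_\xi^{-1/2}\sin(t\sqrt{A_\xi})h$. Insert this into $F(\rho)=-\pi^{-1}\int_0^\infty(\widehat F)'(t)\rho^{-1}\sin(t\rho)\dd t$ to get \eqref{eq:wave}. The spectral theorem for $L$ then gives \eqref{eq:slice}.
\end{proof}

It follows that, for an even Schwartz function $\beta$ and a bounded $F$,
\begin{equation}\label{eq:size}
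|\Phi_u[\beta(\cdot/R)]|\lesssim R\jb{Ru}^{-2},\qquad|\Phi_u[F\beta(\cdot/R)]|\lesssim R\|F\|_\infty .
\end{equation}
Indeed, the first bound is clear from \eqref{eq:wave}. For a Gaussian and $u=0$ it gives $\int_0^R\phi_\rho(x)^2\dd\rho\lesssim R$, which implies the second.

\subsection{A restriction estimate}
Define $Pf(\cdot,v)=\psi_0(e^v\sL)f(\cdot,v)$. The operator $P$ is bounded on $L^1(G)$ and $L^2(G)$.

\begin{lm}\label{lm:restr}
If $f\in L^2(G)$ vanishes for large $|v|$ and $F$ is bounded, then
\[
\|F(\sD)Pf\|_{L^2(G)}\lesssim\|F\|_{L^2(\RR)}\|f\|_{L^2(N;L^1(\RR))}.
\]
\end{lm}
\begin{proof}
The functions $\psi_0m_\rho$, $\rho>0$, form a bounded set of even Schwartz functions. Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $N$. By \eqref{eq:series} and Hulanicki's theorem,
\[
\sup_v|(\psi_0\phi_\rho)(e^v\sL)g|\lesssim\mathcal M(L^{i\rho/2}g)+\mathcal M(L^{-i\rho/2}g).
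\]
The right-hand side has $L^2$ norm $O(\|g\|_2)$. By duality, $\|\cU Pf(\rho)\|_{L^2(N)}\lesssim\|f\|_{L^2(N;L^1(\RR))}$ uniformly in $\rho$. Square, multiply by $|F(\rho)|^2$ and integrate.
\end{proof}

\subsection{Integral estimates}
In parts (ii) and (iii) below, the factor $T/M$ present in part (i) disappears.

\begin{prop}\label{prop:L1}
Let $T\ge1$, $R>0$, $H\in\cE_T$ and $F=H(\cdot/R)$. Set
\[
M=\min\{T,\jb R\},\qquad B=T^{1/q'}\sum_{j=0}^{k+1}\|(\widehat H)^{(j)}\|_q .
\]
\begin{enumerate}[label=(\roman*)]
\item We have $\|F(\sD)\|_{1\to1}\le\int_\RR\|\Phi_uF(\sL)\|_{1\to1}\dd u\lesssim TM^{\nu-1}B$.
\item If $T\ge R$, then $\|F(\sD)(1-P)\|_{1\to1}\lesssim M^\nu\log(2M)B$.
\item Let $T\ge R$, and let $D$ be a ball in $N$. If $b\in L^1\cap L^2(G)$ is supported in $D\times\RR$ and $\int_Nb(z,v)\dd z=0$ for almost all $v$, then
\[
\|F(\sD)b\|_{L^1((N\setminus2D)\times\RR)}\lesssim M^\nu B\|b\|_1 .
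\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $r=T/R$, so that $F\in\cE_r$. The functions $\varphi_n(t)=\psi(2^{-n}(\cosh t-1))$, $n\in\ZZ$, form a partition of unity on $(0,\infty)$. They are supported in intervals $I_n$ of length $\delta_n\simeq\min\{1,2^{n/2}\}$. We only consider those $I_n$ that meet $(0,r]$. For these, $R\delta_n\lesssim M$ and $\sum_n\delta_n\lesssim r$. By H\"older's inequality,
\[
\sum_nB_n\lesssim B,\qquad\text{where }B_n=\delta_n^{1/q'}\sum_{j=0}^{k+1}R^{-j}\|(\widehat F)^{(j)}\|_{L^q(I_n)} .
\]
Let $c$ be smooth and supported in $I_n$. Substitute $\cosh t-\cosh u=2^{n+2}y$. On $I_n$ we have $y\le1/2$ and $\mathrm dt/\mathrm dy\simeq\delta_n$, and the higher derivatives of $t$ are $O(\delta_n)$. Thus
\begin{equation}\label{eq:subst}
\int_{|u|}^\infty c(t)J_0(\xi x(t,u))\dd t=\cJ h(x_{n,u}\xi),\qquad
\|h^{(j)}\|_q\lesssim\delta_n^{1/q'}\sum_{i\le j}\delta_n^i\|c^{(i)}\|_q,
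\end{equation}
where $x_{n,u}=(2^{n+3}e^u)^{1/2}$, and $h=0$ if $|u|\ge\max I_n$.

(i) The first inequality follows from \eqref{eq:slice} and dilation invariance. For $c=(\widehat F)'\varphi_n$, \eqref{eq:subst} gives $\|h^{(j)}\|_q\lesssim RB_nM^j$. By \eqref{eq:wave} and \eqref{eq:b2}, $\|\Phi_uF(\sL)\|_{1\to1}\lesssim RM^{\nu-1}B$. Since $\Phi_uF=0$ for $|u|>r$, (i) follows.

Now let $T\ge R$, so that $r\ge1$ and $M\simeq\jb R$. Write $F=F^0+F^1$, where $\widehat{F^0}(t)=\widehat F(t)\psi_0(\cosh t-1)$. Then $F^0\in\cE_2$. Part (i), with $(2M,M)$ in place of $(T,R)$, gives $\|F^0(\sD)\|_{1\to1}\lesssim M^\nu B$. So only $F^1$ remains to be treated. We claim that
\begin{equation}\label{eq:Lambda}
\Lambda(\lambda):=\int_\RR\|\psi\,\Phi_uF^1(\lambda\cdot)\|_*\dd u\lesssim M^\nu B\min\{1,M/\lambda\}^{\eps_0},\qquad\lambda>0 .
\end{equation}
Apply \eqref{eq:subst} to $c=(\widehat F\varphi_n)'$, $n\ge1$. Then $\|h^{(j)}\|_q\lesssim B_nM^{j+1}$ and $\cJ h(0)=-(\widehat F\varphi_n)(|u|)$. Moreover $X=\lambda x_{n,u}$ is at least $\lambda$ when $|u|\le\max I_n$, and $\mathrm du=2\,\mathrm dX/X$. By \eqref{eq:b1}, the contribution of this piece to $\Lambda(\lambda)$ is at most a multiple of
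\[
\|\widehat F\varphi_n\|_1\ind_{\{\lambda<1\}}+M^\nu B_n\int_\lambda^\infty\min\{X/M,M/X\}^{\eps_0}\frac{\mathrm dX}X .
\]
Summing over $n$ proves \eqref{eq:Lambda}.

(ii) By \eqref{eq:slice}, $\|F^1(\sD)(1-P)\|_{1\to1}\le\sum_{j\ge1}\Lambda(2^j)\lesssim M^\nu\log(2M)B$.

(iii) Let $\varrho$ be the radius of $D$. If $\supp V\subseteq\supp\psi$, then
\[
\|V(\sL/\lambda)b(\cdot,v)\|_{L^1(N\setminus2D)}\lesssim\min\{\lambda\varrho,(\lambda\varrho)^{-\eps_0}\}\|V\|_*\|b(\cdot,v)\|_1 .
\]
The second bound in the minimum comes from the weight. For the first, write $V=V\psi_0(\cdot/2)$ and use the cancellation of $b(\cdot,v)$ against the Schwartz kernel of the second factor. Decomposing \eqref{eq:slice} by means of the operators $\psi(2^{-j}\sL)$, we obtain the bound
\[
\int_\RR\sum_{j\in\ZZ}\min\{2^j\varrho,(2^j\varrho)^{-\eps_0}\}\Lambda(2^je^v)\|b(\cdot,v)\|_1\dd v\lesssim M^\nu B\|b\|_1 .\qedhere
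\]
\end{proof}

\section{The multiplier theorem}\label{s:suff}

Since $L^{1,\infty}$ is not normable, the different frequencies must be handled together.

\begin{lm}\label{lm:weak}
Let $l$ range over a finite subset of $\ZZ$. Suppose that $V_l$ and $\widetilde V_l=\omega(2^{-l}\cdot)V_l$ belong to $\cE_{r_l}$, and that $r_l^{1/2}\|V_l\|_2\le A$. Suppose also that the estimates (ii) and (iii) of Proposition \ref{prop:L1} hold for each $\widetilde V_l$ with constant $A$. Then, for all $f_l\in L^1\cap L^2(G)$,
\[
\Bigl\|\sum_l\widetilde V_l(\sD)f_l\Bigr\|_{L^{1,\infty}}\lesssim A\sum_l\|f_l\|_1 .
\]
\end{lm}
\begin{proof}
Assume $A=1$ and fix $\alpha>0$. For each $l$, partition $\RR$ into intervals $I$ of length $r_l$, and let $f_{l,I}=f_l\ind_{N\times I}$. Apply the Calder\'on--Zygmund decomposition of the doubling space $N$, at height $\alpha r_l$, to $h(z)=\int_I|f_l(z,v)|\dd v$. This gives disjoint sets $S_i$, contained in balls $D_i$, with $\sum_i|D_i|\lesssim\|f_{l,I}\|_1/(\alpha r_l)$. The averages of $h$ on the $S_i$, and its values almost everywhere outside them, are $O(\alpha r_l)$.

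Let $g_{l,I}$ be obtained from $f_{l,I}$ by replacing $f_{l,I}(\cdot,v)$ on each $S_i$ by its average there. Then $\|g_{l,I}\|_1\le\|f_{l,I}\|_1$ and $\int|g_{l,I}(z,v)|\dd v\lesssim\alpha r_l$, so
\begin{equation}\label{eq:good}
\|g_{l,I}\|_{L^2(N;L^1(\RR))}^2\lesssim\alpha r_l\|f_{l,I}\|_1 .
\end{equation}
With $g_l=\sum_Ig_{l,I}$, split $f_l=(f_l-g_l)+(1-P)g_l+Pg_l$.

Let $\Omega$ be the union of the sets $2D_i\times3I$ over all $l,I,i$. Then $|\Omega|\lesssim\alpha^{-1}\sum_l\|f_l\|_1$. By Lemma \ref{lm:wave}, $V_l(\sD)$ and $\widetilde V_l(\sD)$ map functions supported in $N\times I$ to functions supported in $N\times3I$. We apply (iii) to each $(f_{l,I}-g_{l,I})\ind_{S_i\times I}$, and (ii) to $g_l$. This shows that the first two parts contribute $O(\sum_l\|f_l\|_1)$ in $L^1(G\setminus\Omega)$.

For the third part we use $\sum_l\omega(2^{-l}\cdot)^2\lesssim1$, the bounded overlap of the intervals $3I$, Lemma \ref{lm:restr} and \eqref{eq:good}:
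\begin{align*}
\Bigl\|\sum_l\widetilde V_l(\sD)Pg_l\Bigr\|_2^2&\lesssim\sum_l\|V_l(\sD)Pg_l\|_2^2\\
&\lesssim\sum_{l,I}\|V_l(\sD)Pg_{l,I}\|_2^2\lesssim\alpha\sum_l\|f_l\|_1 .
\end{align*}
Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Choose $\nu<\sigma+\eps/2$, and normalise the relevant norm of $F$ to be $1$. In both parts $\|\widehat{F_R}\|_1\lesssim1$, so $\|F\|_\infty\lesssim1$. Let $H_l=F_{2^l}/\omega^2$. The weights $w$ defining our norms satisfy $w(\tau)\le w(\tau')\jb{\tau-\tau'}^C$ uniformly in $R$. Hence $H_l$ obeys the same bounds as $F_{2^l}$. Write $H_l=\sum_{m\ge0}H_{l,m}$, where $\widehat{H_{l,0}}=\psi_0\widehat{H_l}$ and $\widehat{H_{l,m}}=\psi(2^{-m}\cdot)\widehat{H_l}$ for $m\ge1$. The series converges uniformly. Then
\[
F(\sD)=\sum_{l\in\ZZ}\sum_{m\ge0}S_{l,m}\,\omega(2^{-l}\sD),\qquad S_{l,m}=(\omega H_{l,m})(2^{-l}\sD).
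\]
The sum over $l$ converges strongly on $L^2$, so it suffices to prove uniform bounds when it is finite. Proposition \ref{prop:L1} applies to $S_{l,m}$ with
\[
T=2^{m+2},\qquad R=2^l,\qquad M=\min\{T,\jb R\},\qquad B\lesssim2^{m/q'}\|\widehat{H_{l,m}}\|_q,
\]
because the derivatives in $B$ can be put on $\widehat\omega$. The multiplier of $S_{l,m}\omega(2^{-l}\sD)$ belongs to $\cE_{2^{m+2-l}}$.

(i) The hypothesis gives
\[
2^{m/2}\|H_{l,m}\|_2+M^\nu\log(2M)B\lesssim2^{-\eps m/2}.
\]
Fix $m$. To the indices $l\le m+2$ we apply Lemma \ref{lm:weak}, with $V_l=H_{l,m}(2^{-l}\cdot)$ and $r_l=2^{m+2-l}$. For the others $M=T$, and we use Proposition \ref{prop:L1}(i). We obtain
\begin{equation}\label{eq:vec}
\Bigl\|\sum_lS_{l,m}f_l\Bigr\|_{L^{1,\infty}}\lesssim2^{-\eps m/2}\sum_l\|f_l\|_1 .
\end{equation}
Now decompose $f=g+\sum_ib_i$ at height $\alpha$ as in Section \ref{ss:cz}, and let $\varrho_i$ be the size of $E_i$. The function $g$ is handled by $L^2$-boundedness. Outside $\bigcup_iE_i^*$, finite propagation speed gives
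\[
F(\sD)\sum_ib_i=\sum_m\sum_lS_{l,m}f_{l,m},\qquad f_{l,m}=\omega(2^{-l}\sD)\sum_{i\,:\,2^l\varrho_i\le2^{m+2}}b_i .
\]
By \eqref{eq:canc},
\begin{equation}\label{eq:count}
\sum_l\|f_{l,m}\|_1\lesssim\sum_i\|b_i\|_1\sum_{l\,:\,2^l\varrho_i\le2^{m+2}}\min\{1,2^l\varrho_i\}\lesssim(1+m)\sum_i\|b_i\|_1 .
\end{equation}
Use \eqref{eq:vec} at the levels $c\alpha2^{-\eps m/4}$, with $c>0$ small, and sum over $m$. This proves (i).

(ii) Now Proposition \ref{prop:L1}(i) gives $\|S_{l,m}\|_{1\to1}\lesssim2^{-\eps m/2}$ for all $l$ and $m$. So \eqref{eq:vec} holds with $L^1$ on the left, and the weak type follows as before. If $a$ is an atom supported in $E$, then \eqref{eq:count} gives $\|F(\sD)a\|_{L^1(G\setminus E^*)}\lesssim1$. The integral over $E^*$ is bounded by the Cauchy--Schwarz inequality. Together with the weak type, this proves boundedness from $H^1$ to $L^1$. The other assertions follow by interpolation and duality.
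\end{proof}

\section{The converse}\label{s:nec}

In this section $N$ is an arbitrary stratified group and $1<p\le2$. Since $F(\sD)$ is its own transpose, interpolation gives $\|F\|_\infty\le\|F(\sD)\|_{p\to p}$.

\subsection{Two testing inequalities}
The case $r=2$ of the next lemma uses the averaging argument of Herz and Rivi\`ere \cite{HR}.

\begin{lm}\label{lm:test}
Let $\beta$ be an even Schwartz function and $r\in\{p,2\}$. For all $R>0$ and $g\in L^r\cap L^2(N)$,
\[
\Bigl(\int_\RR\bigl\|\Phi_u[F\beta(\cdot/R)](\sL)g\bigr\|_{L^r(N)}^p\dd u\Bigr)^{1/p}\lesssim R^{1/p'}\|F(\sD)\|_{p\to p}\|g\|_{L^r(N)} .
\]
\end{lm}
\begin{proof}
Let $S=F(\sD)$ and $f(\cdot,u)=\Phi_u[\beta(\cdot/R)](\sL)g$. Then $\cU f(\rho)=\beta(\rho/R)\phi_\rho(\sL)g$, so $Sf(\cdot,u)=\Phi_u[F\beta(\cdot/R)](\sL)g$. By \eqref{eq:size},
\[
\|f\|_{L^p(\RR;L^2(N))}\lesssim R^{1/p'}\|g\|_2,\qquad\|f\|_2\lesssim R^{1/2}\|g\|_2 .
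\]
Also $\|f\|_1\lesssim\|g\|_1$. To see this, decompose $\widehat\beta$ dyadically and use Proposition \ref{prop:L1}(i), which holds on every $N$ for some $\nu$. By interpolation, $\|f\|_p\lesssim R^{1/p'}\|g\|_p$. This settles the case $r=p$.

For $r=2$ it remains to show that $S$ has norm at most $\|S\|_{p\to p}$ on $L^p(\RR;L^2(N))$. Let $D_a=\{z\in N:|z|\le a\}$, and let $h\in C_c(G)$ be supported in $D_a\times\RR$. The operator $S$ commutes with left translations by $N$, and by the Marcinkiewicz--Zygmund theorem it extends to Hilbert-valued functions with the same norm. Hence
\[
\Bigl\|\Bigl(\int_{D_n}|Sh(yz,u)|^2\dd y\Bigr)^{1/2}\Bigr\|_{L^p(G)}\le\|S\|_{p\to p}|D_{n+a}|^{1/p}\|h\|_{L^p(\RR;L^2(N))} .
\]
For $b<n$, the left-hand side is at least $|D_{n-b}|^{1/p}\|Sh\|_{L^p(\RR;L^2(D_b))}$. Let $n\to\infty$, then $b\to\infty$, and conclude by density.
\end{proof}

\subsection{Comparison with the plane}
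Like the lower bounds of \cite{MMNG}, the next lemma comes from a parametrix near a regular point of the exponential map. To obtain a statement about a prescribed multiplier, we expand it in imaginary powers and average over dilations; the same expansion is used in \cite[Section 2.2]{YZ}. We write $B^s_{a,b}$ for the inhomogeneous Besov spaces on $\RR$.

\begin{lm}\label{lm:plane}
Let $\gamma=d/2-1-Q/p'$. Let $H$ be bounded and even, with $\supp H\subseteq\supp\psi$. Then $\|H\|_2\lesssim\|K_H\|_p$. Moreover, if $\vartheta\in C_c^\infty(\RR)$ and $\vartheta^\sharp(x)=\vartheta(\log|x|^2)$ on $\RR^2$, then
\[
\Bigl|\int_{\RR^2}H(|\xi|/X)\,\widehat{\vartheta^\sharp}(\xi)\dd\xi\Bigr|\lesssim\|K_H\|_p\|\vartheta\|_{B^{-\gamma}_{\infty,1}},\qquad X>0 .
\]
\end{lm}
\begin{proof}
The first assertion follows from $K_H=K_H*K_{\psi_0(\cdot/2)}$, Young's inequality and the Plancherel formula. For the second we may take $X=1$, by translating $\vartheta$. Averaging over dilations close to $1$, we may assume that $H$ is smooth, with slightly larger support.

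\emph{Step 1: reduction.} Write $H(\xi)=\int\Theta(\rho)|\xi|^{-2i\rho}\dd\rho$. Away from the origin, the Fourier multiplier $|\xi|^{-2i\rho}$ on $\RR^2$ has kernel
\[
c(\rho)|x|^{-2+2i\rho},\qquad c(\rho)=\frac{4^{-i\rho}\,\Gamma(1-i\rho)}{\pi\,\Gamma(i\rho)} .
\]
So the integral to be estimated equals $4\pi^3\int c(\rho)\Theta(\rho)\widehat\vartheta(-\rho)\dd\rho$. Let $\|m\|_A=\|\widehat m\|_1$ be the norm of the Wiener algebra. It is invariant under dilation and modulation, and is dominated by the $L^2_1$ norm. We shall find an open interval $J\subseteq(0,\infty)$ such that, for $\chi\in C_c^\infty(J)$ and all small $h>0$,
\begin{equation}\label{eq:window}
\|\chi(h\cdot)\,c\,\Theta\|_A\lesssim h^\gamma\|K_H\|_p .
\end{equation}
Integrating over $h\simeq2^{-j}$ against $\mathrm dh/h$, and using complex conjugation for $\rho<0$, we then get $\|\psi(2^{-j}\cdot)c\,\Theta\|_A\lesssim2^{-j\gamma}\|K_H\|_p$ for large $j$. Bounded $\rho$ are covered by $\|\Theta\|_A\lesssim\|H\|_2$. The lemma follows from the pairing between $B^\gamma_{1,\infty}$ and $B^{-\gamma}_{\infty,1}$.

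\emph{Step 2: a parametrix.} Identify $N$ with $\RR^d$ by exponential coordinates. Let $a(z,\zeta)$ be the principal symbol of $L$. Its Hamiltonian trajectory from $(0,\zeta)$ projects to $t\mapsto\operatorname{Exp}(t\zeta)$, where $\operatorname{Exp}$ is real-analytic. By \cite{Ag}, $\operatorname{Exp}$ has a regular point $\zeta_0$. As regular points form an open set, we may assume $\mu_0:=a(0,\zeta_0)>0$.

For $|t|\le t_1$ with $t_1$ small, $z$ near $0$ and $\zeta$ near $\zeta_0$, let $S(t,z,\zeta)$ solve $\partial_tS+a(z,\partial_zS)=0$ with $S(0,z,\zeta)=z\cdot\zeta$. Let $b_0$ be a cutoff equal to $1$ near $z=0$. Solving finitely many transport equations (see \cite[Section 10.2]{Zw}), and using Duhamel's formula and unitarity, we get, for any prescribed $n$,
\begin{equation}\label{eq:wkb}
e^{-ithL}(b_0e^{iz\cdot\zeta/h})=e^{iS(t,z,\zeta)/h}\,b(t,z,\zeta;h)+O_{L^2}(h^n).
\end{equation}
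Here $b$ is a polynomial in $h$ with smooth coefficients, compactly supported in $z$. Its leading coefficient is nonzero at $z=\operatorname{Exp}(t\zeta)$. This construction does not require ellipticity.

The function $S$ generates the Hamiltonian flow. So $\partial_\zeta S=0$ exactly when $z=\operatorname{Exp}(t\zeta)$, and there
\[
S=t\,a(0,\zeta),\qquad\partial_\zeta^2S=-t\,(\partial_z\partial_\zeta S)\,\operatorname{Exp}'(t\zeta),
\]
with $\partial_z\partial_\zeta S$ invertible. By analyticity we can fix a small $t_0\in(0,t_1)$ such that $t_0\zeta_0$ is regular. Set $z_0=\operatorname{Exp}(t_0\zeta_0)$ and $\kappa_0=t_0\mu_0$. For $z$ near $z_0$, let $\alpha(z)=a(0,\operatorname{Exp}^{-1}z)$, using the local inverse. Consider the phase
\[
\Psi(t,\mu,\zeta)=t\mu-\kappa\log\mu+S(t,z,\zeta)
\]
near $(t_0,\mu_0,\zeta_0)$, with parameters $(z,\kappa)$ near $(z_0,\kappa_0)$. Eliminating $\zeta$ leaves $t\mu-\kappa\log\mu+\alpha(z)/t$. This has the single critical point $t=\alpha(z)/\kappa$, $\mu=\kappa^2/\alpha(z)$, where its Hessian determinant is $1$. So $\Psi$ has exactly one critical point, which is nondegenerate, and the critical value is
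\[
\Psi_*(z,\kappa)=2\kappa-2\kappa\log\kappa+\kappa\log\alpha(z).
\]

\emph{Step 3: imaginary powers.} Take cutoffs $\chi_1,\chi_2,\chi_3$ with small supports, equal to $1$ near $t_0,\mu_0,\zeta_0$ respectively, and such that $\chi_1=1$ near $\kappa_0/\supp\chi_2$. Define
\[
f_h(z)=h^{-d}b_0(z)\int e^{iz\cdot\zeta/h}\chi_3(\zeta)\dd\zeta,\qquad
m(z,\kappa)=(h^2L)^{-i\kappa/h}\chi_2(h^2L)f_h(z).
\]
Then $\|f_h\|_1\lesssim1$. By Fourier inversion,
\[
m(\cdot,\kappa)=\frac1{2\pi h}\int_\RR\Bigl(\int e^{i(t\mu-\kappa\log\mu)/h}\chi_2(\mu)\dd\mu\Bigr)e^{-ithL}f_h\dd t .
\]
For $\kappa$ near $\kappa_0$, integration by parts in $\mu$ shows that inserting $\chi_1(t)$ causes an error $O_{L^2}(h^\infty)$. Insert \eqref{eq:wkb} and apply stationary phase in the $d+2$ variables $(t,\mu,\zeta)$. On a small neighbourhood $\Omega\times J$ of $(z_0,\kappa_0)$ we obtain
\begin{equation}\label{eq:m}
m(z,\kappa)=h^{-d/2}e^{i\Psi_*(z,\kappa)/h}a_h(z,\kappa)+e_h(z,\kappa).
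\end{equation}
For small $h$, the function $a_h$ has uniformly bounded derivatives and $|a_h|\simeq1$. If $n$ is large, $e_h$ and $\partial_\kappa e_h$ are $O(h)$ in $L^2(\Omega\times J)$.

\emph{Step 4: averaging over dilations.} We have
\[
H(e^{s/2}h\sL)\chi_2(h^2L)f_h(z)=\int\Theta(\rho)\,m(z,h\rho)\,e^{-i\rho s}\dd\rho .
\]
The left-hand side vanishes unless $|s|\lesssim1$. By Young's inequality its $L^p(N)$ norm is $O(h^{-Q/p'}\|K_H\|_p)$. Integrate its modulus over $z\in\Omega$ and $s\in\RR$. By Chebyshev's inequality, there is a point $z\in\Omega$ at which both
\[
\|\Theta\,m(z,h\cdot)\|_A\lesssim h^{-Q/p'}\|K_H\|_p\qquad\text{and}\qquad\|e_h(z,\cdot)\|_{L^2_1(J)}\lesssim h .
\]
By \eqref{eq:m}, for this $z$ the function $h^{d/2}e^{-i\Psi_*/h}m$ is bounded in $L^2_1(J)$ and bounded away from $0$. By Stirling's formula, $he^{-i\Psi_*/h}c(\kappa/h)$ is a modulation of a function bounded in $C^1(J)$. Hence $\|\chi(h\cdot)c/m(z,h\cdot)\|_A\lesssim h^{d/2-1}$. Multiplying the two estimates in the Wiener algebra gives \eqref{eq:window}.
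\end{proof}

\subsection{Necessity of the smoothness conditions}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $\eps\in(0,1)$, $p'>Q/\eps$ and $\|F(\sD)\|_{p\to p}=1$. We show that $\cN_{-3\eps}(F)\lesssim1$. Fix $R>0$ and put
\[
V=F\cdot(\psi/\omega)(\cdot/R),\qquad Y(t)=R\,\widehat{F_R}(Rt).
\]
Thus $Y$ is the Fourier transform of $V\omega(\cdot/R)$. Lemma \ref{lm:test}, with $\beta=\psi/\omega$, applies to $\Phi_uV$.

\emph{Step 1: an inversion formula.} For $\eta\in C_c^\infty(|u|,\infty)$, let $\eta^u$ be the radial function on $\RR^2$ that equals $\eta(t)$ on the circle of radius $x(t,u)$. Since $J_0$ is the Fourier transform of normalised arc length, \eqref{eq:wave} gives
\[
\int\widehat V(t)\eta'(t)\dd t=\frac1{2\pi}\int_{\RR^2}\Phi_uV(|\xi|)\,\widehat{\eta^u}(\xi)\dd\xi
\]
when $V$ is smooth. The general case follows by mollification, \eqref{eq:size} and dominated convergence. By the choice of $\omega$, we have $\widehat\omega=2\pi w^{(n_0+1)}$ for a smooth $w$ supported in $[-1,1]$. Let $\theta\in L^2$ have compact support in $(|u|+1/R,\infty)$. Then
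\begin{equation}\label{eq:inv}
\int Y\theta=\frac1{2\pi R}\int_{\RR^2}\Phi_uV(|\xi|)\,\widehat{\eta^u}(\xi)\dd\xi,\qquad\eta=R^{-n_0}\partial_t^{n_0}\bigl(\theta*Rw(R\cdot)\bigr).
\end{equation}

\emph{Step 2: the Sobolev condition.} Let $T\ge4\max\{1,1/R\}$ and $|u|\le T/4$. Let $\supp\theta\subseteq[T,2T]$ and $\|\theta\|_2=1$. Then $\supp\eta\subseteq[3T/4,9T/4]$ and $\|\eta^{(j)}\|_2\lesssim R^j$. On this interval $s=\log x(t,u)$ lies in $[0,2T]$, and
\[
\frac{\mathrm dt}{\mathrm ds}=\frac{2(\cosh t-\cosh u)}{\sinh t}\simeq1,\qquad\Bigl|\frac{\mathrm d^2t}{\mathrm ds^2}\Bigr|\lesssim1 .
\]
Therefore the gradient and the Laplacian of $\eta^u$ have $L^2(\RR^2)$ norms $O(R)$ and $O(R\jb R)$ respectively. By Poincar\'e's inequality, $\|\eta^u\|_2\lesssim e^{2T}R$. Set $\mu(\xi)=(e^{-2T}+\xi+\xi^2/\jb R)^{-2}\xi$. By \eqref{eq:inv} and the Cauchy--Schwarz inequality,
\[
\|Y\|_{L^2(T,2T)}^2\lesssim\int_0^\infty|\Phi_uV(\xi)|^2\mu(\xi)\dd\xi,\qquad\int_0^\infty\mu\lesssim T+\log\jb R .
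\]
By the Plancherel formula on $N$, $\mu(\xi)\dd\xi$ is the spectral measure of $\sL$ at some $g\in L^2(N)$. Lemma \ref{lm:test} with $r=2$, restricted to $|u|\le T/4$, now gives
\[
T^{1/p}\|Y\|_{L^2(T,2T)}\lesssim R^{1/p'}(T+\log\jb R)^{1/2}.
\]
With $\tau=RT$, this yields
\begin{equation}\label{eq:necL2}
\|\widehat{F_R}\|_{L^2(\tau,2\tau)}\lesssim\tau^{1/p'-1/2}(\log(2+R))^{1/2},\qquad\tau\ge4\max\{1,R\}.
\end{equation}

\emph{Step 3: the integrability condition.} Let $R\ge2$ and $a\ge2/R$. Set
\[
\delta=\min\{a,1\},\qquad M=R\delta\ge2,\qquad u=-a,\qquad I_a=[a+\delta,a+2\delta].
\]
Let $|\theta|\le\ind_{I_a}$. Then $\eta$ is supported where $t=a+\delta v$ with $v\in[1/2,3]$. There
\[
x(t,u)^2=(e^{\delta v}-1)(1-e^{-2a-\delta v}).
\]
Hence $v\mapsto\log(x(t,u)^2/\delta^2)$ and all its derivatives are bounded, and its first derivative is bounded below, uniformly in $a$. Define $\vartheta$ by $\vartheta^\sharp=\eta^u(\delta\cdot)$. It follows that $\vartheta$ is supported in a fixed compact set, that $|\vartheta^{(j)}|\lesssim M^j$ for all $j$, and that $\vartheta=M^{-n_0}\sum_{j\le n_0}\vartheta_j^{(j)}$ with uniformly bounded $\vartheta_j$ supported in that set. Consequently
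\begin{equation}\label{eq:theta}
\|\vartheta\|_{B^{-\gamma}_{\infty,1}}\lesssim M^{-\gamma},\qquad|\widehat{\vartheta^\sharp}(\xi)|\lesssim\min\{\jb\xi/M,M/\jb\xi\}^{n_0}.
\end{equation}
For $j\in\ZZ$ let $H_{j,u}=\psi\,\Phi_uV(2^jR\,\cdot)$ and $\Lambda_j(u)=\|K_{H_{j,u}}\|_p$. The integral on the right of \eqref{eq:inv} equals
\[
\sum_{j\in\ZZ}\int_{\RR^2}H_{j,u}\bigl(|\xi|/(2^jM)\bigr)\,\widehat{\vartheta^\sharp}(\xi)\dd\xi .
\]
The $j$th term is $O(M^{-\gamma}\min\{1,2^{-|j|}M\}\Lambda_j(u))$. For $2^{|j|}\le M$ this follows from Lemma \ref{lm:plane} and the first bound in \eqref{eq:theta}. For the other $j$ it follows from $\|H_{j,u}\|_2\lesssim\Lambda_j(u)$ and the second bound, since $n_0\ge|\gamma|+6$. Taking the supremum over $\theta$, we get
\begin{equation}\label{eq:local}
M^{\gamma+1-\eps}\,\delta^{-1}\int_{I_a}|Y|\lesssim\sum_{j\in\ZZ}2^{-\eps|j|}\Lambda_j(-a).
\end{equation}
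Lemma \ref{lm:test}, with $r=p$ and $g$ a dilate of $K_\psi$, gives $\|\Lambda_j\|_p\lesssim R^{1/p'}$ for all $j$. Multiply \eqref{eq:local} by $\jb{Ra}^{-\eps}$, whose $L^{p'}$ norm is $O(R^{-1/p'})$, and integrate over $a\ge2/R$. For $t\ge6/R$, the set of $a$ with $t\in I_a$ lies in $[t/3,t]$ and has measure comparable to $\min\{t,1\}$. Since $\gamma+1>d/2-\eps$, we conclude that
\begin{equation}\label{eq:necL1}
\int_\RR|\widehat{F_R}(\tau)|\min\{\jb\tau,\jb R\}^{d/2}\jb\tau^{-3\eps}\dd\tau\lesssim1 .
\end{equation}
Here the range $|\tau|\le6$ is covered by $\|F\|_\infty\le1$.

\emph{Step 4: conclusion.} If $R\le2$, then \eqref{eq:necL2} and $\|F\|_\infty\le1$ give $\|F_R\|_{L^2_{1/2-2\eps}}\lesssim1$, which also implies \eqref{eq:necL1}. Let $R\ge2$. The function $\widehat{F_R}$ is unchanged by convolution with a suitable fixed Schwartz function. By Young's inequality, \eqref{eq:necL1} therefore also holds with the $L^2$ norm in place of the $L^1$ norm. This bounds $\jb\cdot^{1/2-3\eps}\widehat{F_R}$ in $L^2(-4R,4R)$, and \eqref{eq:necL2} bounds it on the complement.
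\end{proof}

\subsection{Necessity of the wave estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The estimates \eqref{eq:main} follow from Theorem \ref{thm:nec} and Theorem \ref{thm:suff}(i) with $(q,\sigma)=(1,d/2)$.

Conversely, assume that $d\ge2$ and that the last inequality in \eqref{eq:main} holds for all $\eps>0$. Fix a small $\eps>0$, and let $\beta\in\cE_1$ be such that $\beta-1$ vanishes to high order at $0$. For large $R$, let $F(\rho)=\beta(\rho/R)\rho^{-1}\sin\rho$. Then
\[
\|F(\sD)\|_{p\to p}\lesssim\cN_\eps(F)\lesssim R^{d/2-1+\eps}.
\]
Let $w=\widehat{\beta^2}/2\pi$. By \eqref{eq:wave}, for $|u|\le1/2$,
\[
\Phi_u[F\beta(\cdot/R)](\xi)=\frac12\int Rw(R(t-1))\,J_0(\xi\,x(t,u))\dd t .
\]
Put $\lambda=R^{1-\eps}$ and replace $\xi$ by $\lambda\xi$. The function $w$ has compact support, integral $1$ and as many vanishing moments as we wish. By Taylor's formula, the result differs from $\frac12J_0(\lambda x(1,u)\xi)$ by a function that is $O(1)$ on compact sets, together with any prescribed number of derivatives.

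Take an even $\chi\in C_c^\infty(\RR)$ equal to $1$ on a large interval. Lemma \ref{lm:test}, with $r=p$ and $g=K_{\chi(\cdot/\lambda)}$, gives some $|u|\le1/2$ with
\[
\|K_{\chi J_0(\lambda x(1,u)\cdot)}\|_p\lesssim R^{d/2-1+\eps+1/p'} .
\]
As $x(1,u)\simeq1$, a dilation gives the same bound for $K_{\psi J_0(\lambda\cdot)}$. As in the proof of Lemma \ref{lm:bessel}, this kernel is negligible outside $\{|z|\le2\lambda\}$, so passing to its $L^1$ norm costs a factor $\lambda^{Q/p'}$. Since $\eps$ and $1/p'$ are arbitrarily small,
\[
\|K_{\psi J_0(\lambda\cdot)}\|_1\lesssim_\eps\lambda^{d/2-1+\eps},\qquad\lambda\ge1,\ \eps>0 .
\]
Finally, $\lambda^{1/2}J_0(\lambda\xi)$ and $\lambda^{1/2}J_0((\lambda+1)\xi)$ are combinations of $e^{\pm i\lambda\xi}$ with coefficients bounded in $C^\infty([1/4,3])$. The determinant of this system is a nonzero constant times $\xi^{-1}\sin\xi$, up to $O(1/\lambda)$. Solving for $e^{\pm i\lambda\xi}$ and using Hulanicki's theorem, we obtain \eqref{eq:W}.
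\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} Y.~M. Abdelhaye, M.~Badahi and M.~V. Ould Moustapha, \emph{Wave kernel for the Schr\"odinger operator with a Liouville potential}, arXiv:1703.07420.

\bibitem{Ag} A.~Agrachev, \emph{Any sub-Riemannian metric has points of smoothness}, Dokl. Math. \textbf{79} (2009), 45--47.

\bibitem{AKRZ} R.~Akylzhanov, Yu.~Kuznetsova, M.~Ruzhansky and H.~Zhang, \emph{Norms of certain functions of a distinguished Laplacian on the $ax+b$ groups}, arXiv:2101.00584.

\bibitem{Ch} M.~Christ, \emph{$L^p$ bounds for spectral multipliers on nilpotent groups}, Trans. Amer. Math. Soc. \textbf{328} (1991), 73--81.

\bibitem{GaSe} G.~Garrig\'os and A.~Seeger, \emph{Characterizations of Hankel multipliers}, Math. Ann. \textbf{342} (2008), 31--68.

\bibitem{GaSj} G.~Gaudry and P.~Sj\"ogren, \emph{Haar-like expansions and boundedness of a Riesz operator on a solvable Lie group}, Math. Z. \textbf{232} (1999), 241--256.

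\bibitem{He93} W.~Hebisch, \emph{Multiplier theorem on generalized Heisenberg groups}, Colloq. Math. \textbf{65} (1993), 231--239.

\bibitem{HeSt} W.~Hebisch and T.~Steger, \emph{Multipliers and singular integrals on exponential growth groups}, Math. Z. \textbf{245} (2003), 37--61.

\bibitem{HNS} Y.~Heo, F.~Nazarov and A.~Seeger, \emph{Radial Fourier multipliers in high dimensions}, Acta Math. \textbf{206} (2011), 55--92.

\bibitem{HR} C.~Herz and N.~Rivi\`ere, \emph{Estimates for translation-invariant operators on spaces with mixed norms}, Studia Math. \textbf{44} (1972), 511--515.

\bibitem{Hu} A.~Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. \textbf{78} (1984), 253--266.

\bibitem{Ma12} A.~Martini, \emph{Analysis of joint spectral multipliers on Lie groups of polynomial growth}, Ann. Inst. Fourier \textbf{62} (2012), 1215--1263.

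\bibitem{Ma23} A.~Martini, \emph{Riesz transforms on $ax+b$ groups}, J. Geom. Anal. \textbf{33} (2023).

\bibitem{MM14} A.~Martini and D.~M\"uller, \emph{Spectral multiplier theorems of Euclidean type on new classes of $2$-step stratified groups}, Proc. Lond. Math. Soc. \textbf{109} (2014), 1229--1263.

\bibitem{MMw} A.~Martini and D.~M\"uller, \emph{An FIO-based approach to $L^p$-bounds for the wave equation on $2$-step Carnot groups: the case of M\'etivier groups}, arXiv:2406.04315.

\bibitem{MMNG} A.~Martini, D.~M\"uller and S.~Nicolussi Golo, \emph{Spectral multipliers and wave equation for sub-Laplacians: lower regularity bounds of Euclidean type}, J. Eur. Math. Soc. \textbf{25} (2023), 785--843.

\bibitem{MOV} A.~Martini, A.~Ottazzi and M.~Vallarino, \emph{Spectral multipliers for sub-Laplacians on solvable extensions of stratified groups}, J. Anal. Math. \textbf{136} (2018), 357--397.

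\bibitem{MP} A.~Martini and P.~Plewa, \emph{A sharp multiplier theorem for solvable extensions of Heisenberg and related groups}, arXiv:2305.03467.

\bibitem{MP2} A.~Martini and P.~Plewa, \emph{$L^p$-boundedness of Riesz transforms on solvable extensions of Carnot groups}, arXiv:2409.13233.

\bibitem{MaMe} G.~Mauceri and S.~Meda, \emph{Vector-valued multipliers on stratified groups}, Rev. Mat. Iberoamericana \textbf{6} (1990), 141--154.

\bibitem{MuSe} D.~M\"uller and A.~Seeger, \emph{Sharp $L^p$ bounds for the wave equation on groups of Heisenberg type}, Anal. PDE \textbf{8} (2015), 1051--1100.

\bibitem{MuTh} D.~M\"uller and C.~Thiele, \emph{Wave equation and multiplier estimates on $ax+b$ groups}, Studia Math. \textbf{179} (2007), 117--148.

\bibitem{Ti} E.~C. Titchmarsh, \emph{Eigenfunction Expansions Associated with Second-Order Differential Equations, Part I}, 2nd ed., Clarendon Press, Oxford, 1962.

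\bibitem{WY} Y.~Wang and L.~Yan, \emph{The weak-type $(1,1)$ estimates for wave equation on $ax+b$ groups}, arXiv:2609.27730.

\bibitem{YY} Y.~Yang, \emph{Sharp weak-type bounds for imaginary powers of the distinguished Laplacian on $ax+b$ groups}, arXiv:2612.50373.

\bibitem{YZ} Z.~Yang, \emph{Sharp spectral multiplier thresholds on two-step stratified Lie groups}, arXiv:2612.37612.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., Providence, RI, 2012.

\bibitem{Prod} \emph{An FIO-based approach to $L^p$-bounds for the wave equation on two-step Carnot groups: the case of a direct product of multiple M\'etivier groups and abelian groups}, preprint, arXiv:2612.39332.

\end{thebibliography}

\end{document}
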